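\documentclass[12pt, leqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the $C^m$ solvability criterion for univariate
linear inequalities with Nash forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a matrix of semialgebraic functions of one real variable. Jiang and
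Luli proved that, for Nash $f$, a finite Boolean combination of linear
differential inequalities in $f$ decides whether
\[
    A(x)F(x)\leq f(x)
\]
has a $C^m$ solution, and that a solvable system has a semialgebraic $C^m$
solution. We give a short proof. The solution comes from projecting finitely
many polynomials onto the feasible polyhedra, and the criterion comes from one
jet test applied at every point of the line. We quote only the
Tarski--Seidenberg theorem and the classical expansions of univariate
semialgebraic functions. The proof also covers semialgebraic $f$ of
sufficiently high finite smoothness.
\end{abstract}

\section{Introduction}

Throughout, $m\geq0$ and $M,N\geq1$ are integers, and $A=(A_{ij})$ is an
$N\times M$ matrix of semialgebraic, possibly discontinuous, functions on $\R$.
For a \emph{forcing} $f:\R\to\R^N$, we look for $F\in C^m(\R,\R^M)$ such that
\begin{equation}\label{eq:system}
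    A(x)F(x)\leq f(x)\quad\text{for all }x\in\R,
\end{equation}
where the inequality is read row by row. Equivalently, $F$ should be a
selection of the family of polyhedra
\[
    K_f(x):=\set{v\in\R^M: A(x)v\leq f(x)}.
\]

A small example shows what kind of answer to expect. For smooth $f_1,f_2$, the
system $-f_2(x)\leq\abs{x}F(x)\leq f_1(x)$ has a continuous solution exactly
when
\[
\begin{cases}
    f_1+f_2\geq0 &\text{on }\R,\\
    f_1\geq0\text{ and }f_2\geq0 &\text{at }0,\\
    f_1+f_2>0\text{ or }f_1'=f_2'=0 &\text{at }0.
\end{cases}
\]
The last line appears because $f_1(0)=f_2(0)=0$ forces
$\abs{f_2'(0)}\leq F(0)\leq-\abs{f_1'(0)}$. Thus a criterion may involve both
disjunctions and derivatives of order higher than $m$.

For systems of equations, there is a differential criterion in every dimension.

\begin{theorem}[Fefferman--Luli~\cite{FLequations}]
To each matrix $B$ of semialgebraic functions on $\R^n$ and each $m\geq0$ one
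can attach finitely many linear partial differential operators with
semialgebraic coefficients, such that a $C^\infty$ vector $f$ is of the form
$BF$ with $F\in C^m$ precisely when all of these operators annihilate $f$.
\end{theorem}

Luli and O'Neill~\cite{LO} disproved the analogue for inequalities when
$n\geq2$. On the line, Jiang and Luli~\cite{JLsmooth} found a finite criterion
for $C^\infty$ forcings when $m\leq2$, and showed that there is none in general
when $m\geq3$. In~\cite{JLnash} they obtained a criterion for every $m$ when the
forcing is Nash, that is, $C^\infty$ and semialgebraic. The purpose of this
paper is to give a simpler proof of that last result.

\subsection{Main result}

The following is \cite[Theorem~1.2]{JLnash}, with the Nash hypothesis slightly
relaxed.

\begin{theorem}\label{thm:main}
There are an integer $\bar m\geq m$, a partition $\mathcal C$ of $\R$ into
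finitely many points and open intervals, and, for each $C\in\mathcal C$,
\begin{itemize}
    \item linear differential expressions with semialgebraic coefficients
    \[
        L_{C,\nu}f(x)=\sum_{i=1}^N\sum_{r=0}^{\bar m}
        a_{C,\nu ir}(x)f_i^{(r)}(x),\qquad \nu=1,\ldots,\nu_C,
    \]
    \item a finite Boolean formula $\mathcal S_C$ in the conditions
    $L_{C,\nu}f>0$, $L_{C,\nu}f=0$, $L_{C,\nu}f<0$,
\end{itemize}
all determined by $A,M,N,m$, with the following property. For every
semialgebraic $f\in C^{\bar m}(\R,\R^N)$, and in particular for every Nash $f$,
these statements are equivalent.
\begin{enumerate}[(A)]
    \item The system~\eqref{eq:system} has a solution in $C^m(\R,\R^M)$.
    \item For each $C\in\mathcal C$, the formula $\mathcal S_C$ is true at every
    point of $C$.
    \item The system~\eqref{eq:system} has a semialgebraic solution in
    $C^m(\R,\R^M)$.
\end{enumerate}
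\end{theorem}

To our knowledge, the only earlier proof is the one in~\cite{JLnash}, which
draws on~\cite{JLsmooth}. It divides the line into regular intervals and
exceptional points of $A$. On a regular interval it builds a solution one
coordinate at a time, using a weak lattice property of Nash functions. At an
exceptional point $y$ it starts from a polynomial $P$ with
\begin{equation}\label{eq:test}
    P(y)\in K_f(y)\quad\text{and}\quad
    \dist\bigl(P(x),K_f(x)\bigr)=o(\abs{x-y}^m)\ \text{ as }x\to y.
\end{equation}
It then solves a system with truncated forcing, and corrects the truncation by
means of an error bound, a weighted lattice lemma and a weighted selection
lemma.

Two observations let us omit all of these constructions.
\begin{itemize}
    \item The family $K_f$ is itself semialgebraic. So if~\eqref{eq:test} holds,
    the point of $K_f(x)$ nearest to $P(x)$ is already a $C^m$ solution near $y$.
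    \item Condition~\eqref{eq:test} can be expressed through linear inequalities
    in finitely many derivatives of $f$ and $P$, with coefficients that are
    semialgebraic \emph{in the base point $y$}. We may therefore impose it at
    every point, and regular intervals need no theory of their own.
\end{itemize}

Several ingredients are not new. Condition~\eqref{eq:test}, the formula for the
distance as a maximum, the leading-coefficient test at one fixed point, and the
elimination of $P$ are due to Jiang and Luli; see
\cite[Lemmas~2.1, 3.3 and~4.1]{JLsmooth} and \cite[Section~3]{JLnash}. They also
differentiate the Puiseux series of a semialgebraic selection, for the truncated
system, in the proof of \cite[Theorem~3.5]{JLnash}. For equations on curves,
Bierstone and Campesato~\cite{BC}, following~\cite{FLplane}, make a
semialgebraic selection and repair it at finitely many points after subtracting
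a Taylor polynomial. Nearest points were used to construct definable continuous
selections by Aschenbrenner and Thamrongthanyalak~\cite{AT}, and for $m=0$ the
equivalence of (A) and (C) is contained in~\cite{ST}. No result of these papers
is used below.

\subsection{Structure of the paper}

Section~\ref{sect:selection} shows that~\eqref{eq:system} is solvable exactly
when a polynomial satisfying~\eqref{eq:test} exists at every point.
Section~\ref{sect:linear} contains three lemmas that turn this condition into
linear inequalities on jets. Section~\ref{sect:proof} combines the two parts to
prove Theorem~\ref{thm:main}.

\section{Nearest points and semialgebraic selection}\label{sect:selection}

In this section we construct the solution. The argument uses only that the
fibers are closed and convex and that their graph is semialgebraic.

\subsection{Univariate semialgebraic functions}

We write $t_+=\max(t,0)$, measure distances in the $\ell_\infty$ norm, and take
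limits $x\to y$ over $x\neq y$. We denote by $\mathcal P^m$ the space of
$\R^M$-valued polynomials of degree at most $m$, and we set
$J^s_yu=(u(y),u'(y),\ldots,u^{(s)}(y))$.

We quote three classical facts; see \cite[Chapters~2 and~8]{BCR} and
\cite[Section~3.3]{BPR}.
\begin{enumerate}[(F1)]
    \item (Tarski--Seidenberg.) A set or map defined from semialgebraic ones by
    a first-order formula is semialgebraic. In particular, derivatives of
    semialgebraic functions are semialgebraic.
    \item A semialgebraic map $\varphi:\R\to\R^d$ is real analytic outside a
    finite set.
    \item (Puiseux.) For such a map, each $y\in\R$ and each $\sigma=\pm1$, there
    are integers $q\geq1$, $n\geq0$ and vectors $c_j\in\R^d$ such that
    \[
        \varphi(y+\sigma t)=\sum_{j\geq-nq}c_jt^{j/q}
        \quad\text{for all small }t>0.
    \]
    The series converges, so it may be differentiated term by term.
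\end{enumerate}

\subsection{From polynomials to selections}

\begin{proposition}\label{prop:selection}
Let $K(x)\subseteq\R^M$, $x\in\R$, be closed convex sets such that
$\set{(x,v):v\in K(x)}$ is semialgebraic. The following are equivalent.
\begin{enumerate}[(A)]
    \item $K$ has a $C^m$ selection.
    \item For every $y\in\R$ there is $P_y\in\mathcal P^m$ with $P_y(y)\in K(y)$
    and
    \[
        \dist\bigl(P_y(x),K(x)\bigr)=o(\abs{x-y}^m)\quad\text{as }x\to y.
    \]
    \item $K$ has a semialgebraic $C^m$ selection.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (C) implies (A). If (A) holds, the Taylor polynomials of the selection
satisfy (B).

Assume (B). Every $K(x)$ is then nonempty, so it has a unique point $\pi_x(v)$
nearest to a given $v\in\R^M$ in the Euclidean norm. By (F1), the map
$(x,v)\mapsto\pi_x(v)$ is semialgebraic. Hence $G(x):=\pi_x(0)$ is a
semialgebraic selection, and by (F2) it is analytic outside a finite set $Y$.

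For $y\in Y$, consider the semialgebraic selection
\[
    F_y(x):=\pi_x\bigl(P_y(x)\bigr).
\]
We claim that $F_y$ is $C^m$ near $y$. Put $R=F_y-P_y$. By (B) and the
equivalence of norms, $R(y)=0$ and $R(x)=o(\abs{x-y}^m)$. So the two Puiseux
series of $R$ at $y$ contain only exponents greater than $m$. Differentiating
them gives
\[
    R^{(r)}(x)=o(\abs{x-y}^{m-r})\quad\text{as }x\to y,\qquad 0\leq r\leq m.
\]
If $r<m$ and $R^{(r)}(y)=0$, this estimate shows that $R^{(r+1)}(y)$ exists and
is zero. By induction, all derivatives of $R$ up to order $m$ exist and vanish at
$y$, and the same estimate shows that they are continuous there. As $R$ is
analytic on a punctured neighborhood of $y$, the claim follows.

Choose $\delta>0$ so that the intervals $U_y=(y-2\delta,y+2\delta)$, $y\in Y$,
are disjoint and $F_y$ is $C^m$ on $U_y$. The function
\[
    \chi(t)=\bigl(1-(t^2-1)_+^{m+1}\bigr)_+^{m+1}
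\]
is semialgebraic and $C^m$, takes values in $[0,1]$, equals $1$ for
$\abs t\leq1$, and vanishes for $\abs t\geq\sqrt2$. Define the semialgebraic map
\begin{equation}\label{eq:solution}
    F(x)=G(x)+\sum_{y\in Y}\chi\Bigl(\frac{x-y}{\delta}\Bigr)
    \bigl(F_y(x)-G(x)\bigr).
\end{equation}
At each $x$ at most one cutoff is nonzero, so $F(x)\in K(x)$ by convexity. Near
$y\in Y$ we have $F=F_y$. On $\R\setminus Y$ every term of~\eqref{eq:solution} is
$C^m$, since the cutoff at $y$ has compact support in $U_y$. Thus $F$ is $C^m$ on
$\R$, which proves (C).
\end{proof}

\begin{remark}
For $K=K_f$, the set $Y$ moves with $f$, even when $A$ is constant. For instance,
the system $F\leq f_1$ gives $G=\min(0,f_1)$. This is why the next section lets
the base point vary.
\end{remark}

\section{Linear conditions on jets}\label{sect:linear}

We now prepare the translation of~\eqref{eq:test} into sign conditions. The
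following class of conditions keeps track of the base point.

\begin{definition}
A \textbf{linear form} in $u\in\R^d$ is a function $\ell(x,u)=a(x)\cdot u$, where
$a:\R\to\R^d$ is semialgebraic. A \textbf{linear condition} on $(x,u)$ is a
finite Boolean combination of conditions $\ell(x,u)\leq0$, with $\ell$ a linear
form, and $x\in S$, with $S\subseteq\R$ semialgebraic.
\end{definition}

\subsection{Distance to the feasible polyhedron}

We start with Fourier--Motzkin elimination in the presence of a parameter.

\begin{lemma}\label{lem:FM}
Let $u\in\R^d$ and $w\in\R^e$.
\begin{enumerate}[(A)]
    \item Given finitely many linear forms $\ell_i$ in $(u,w)$, there are
    finitely many linear forms $\ell'_k$ in $u$ such that, for all $(x,u)$,
    \[
        \exists w\ \forall i:\ \ell_i(x,u,w)\leq0
        \quad\Longleftrightarrow\quad
        \forall k:\ \ell_k'(x,u)\leq0.
    \]
    \item If $\Phi(x,u,w)$ is a linear condition, then $\exists w\,\Phi(x,u,w)$
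    is equivalent to a linear condition on $(x,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction we may take $e=1$. Consider a finite system whose rows are
\[
    c_i(x)w+h_i(x,u)\leq0\quad\text{or}\quad c_i(x)w+h_i(x,u)<0,
\]
with $c_i$ semialgebraic and $h_i$ a linear form. Split $\R$ into finitely many
semialgebraic sets $S$ on which each $c_i$ is positive, negative, or zero
throughout. For $x\in S$, a row with $c_i=0$ does not involve $w$, and every other
row makes $-h_i/c_i$ an upper or a lower bound for $w$. So a solution $w$ exists
if and only if the rows of the first kind hold and each lower bound is at most
each upper bound, strictly so when either of the two rows is strict. This is a
finite system $\mathcal E_S$ of inequalities between linear forms in $u$, whose
coefficients we extend by zero outside $S$.

If no row is strict, the inequalities of $\mathcal E_S$ are weak and read $0\leq0$
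for $x\notin S$. The conjunction of all the $\mathcal E_S$ then gives (A). In
general, solvability is the linear condition
$\bigvee_S(x\in S\wedge\mathcal E_S)$. To obtain (B), write $\Phi$ as a
disjunction of clauses, each made of a condition on $x$ alone and a system as
above, and eliminate $w$ from each clause.
\end{proof}

\begin{lemma}\label{lem:distance}
There are linear forms $\ell_1,\ldots,\ell_\kappa$ in $(b,v)\in\R^N\times\R^M$,
depending only on $A$, such that
\[
    \dist\bigl(v,\set{w:A(x)w\leq b}\bigr)
    =\max_{1\leq k\leq\kappa}\ell_k(x,b,v)_+
\]
for all $x,b,v$ for which the polyhedron on the left is nonempty.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:FM}(A) to eliminate $w$ from the system
\[
    A(x)w\leq b,\qquad -r\leq w_j-v_j\leq r\quad(1\leq j\leq M).
\]
The result can be written as $h_k(x,b,v)\leq\mu_k(x)r$, $1\leq k\leq\kappa$, with
linear forms $h_k$ and semialgebraic functions $\mu_k$. If the polyhedron is
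nonempty and $\rho\geq0$ is its distance from $v$, the set of solutions $r$ is
$[\rho,\infty)$. Hence $\rho$ is the largest of the lower bounds $h_k/\mu_k$, taken
over those $k$ with $\mu_k(x)>0$. Set $\ell_k=h_k/\mu_k$ where $\mu_k>0$, and
$\ell_k=0$ elsewhere.
\end{proof}

\subsection{A jet test with moving base point}

The point of the next lemma is that $s$ and $\Phi$ do not depend on $y$.

\begin{lemma}\label{lem:jet}
Let $a:\R\to\R^d$ be semialgebraic. There are an integer $s\geq m$ and a linear
condition $\Phi$ such that, for all $y\in\R$ and all $u\in C^s(\R,\R^d)$,
\[
    \bigl(a(x)\cdot u(x)\bigr)_+=o(\abs{x-y}^m)\ \text{ as }x\to y
    \quad\Longleftrightarrow\quad\Phi(y,J^s_yu).
\]
\end{lemma}

\begin{proof}
By (F2), $a$ is analytic outside a finite set $\Sigma$. Choose $q\geq1$ and
$n\geq0$ that serve in (F3) for both sides of all points of $\Sigma$. Then, for
\emph{every} $y\in\R$ and $\sigma=\pm1$,
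\begin{equation}\label{eq:expansion}
    a(y+\sigma t)=\sum_{j\geq-nq}a_j^\sigma(y)\,t^{j/q}
    \quad\text{for all small }t>0.
\end{equation}
Indeed, for $y\notin\Sigma$ this is the Taylor series: we have
$a^\sigma_{qr}(y)=\sigma^ra^{(r)}(y)/r!$ for integers $r\geq0$, and the other
coefficients vanish. Since $\Sigma$ is finite, this description also shows that
each $a_j^\sigma$ is semialgebraic on $\R$. Put $a^\sigma_j=0$ for $j<-nq$.

Let $s=m+n$, and multiply~\eqref{eq:expansion} by
\[
    u(y+\sigma t)=\sum_{r=0}^s\frac{(\sigma t)^r}{r!}u^{(r)}(y)+o(t^s).
\]
As $a(y+\sigma t)=O(t^{-n})$, we get
\[
    (a\cdot u)(y+\sigma t)=\sum_{j=-nq}^{mq}\gamma_j^\sigma\,t^{j/q}+o(t^m),
    \qquad
    \gamma_j^\sigma=\sum_{r=0}^s\frac{\sigma^r}{r!}\,
    a^\sigma_{j-qr}(y)\cdot u^{(r)}(y).
\]
If all these $\gamma_j^\sigma$ vanish, the left side is $o(t^m)$. Otherwise it is
asymptotic to the first nonzero term, whose exponent is at most $m$, and then its
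positive part is $o(t^m)$ exactly when that term is negative. The required
condition is therefore that, for both values of $\sigma$,
\[
    \text{the list }\gamma^\sigma_{-nq},\ldots,\gamma^\sigma_{mq}
    \text{ is zero, or its first nonzero entry is negative.}
\]
Each $\gamma_j^\sigma$ is a linear form evaluated at $(y,J^s_yu)$, so this is a
linear condition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We first define the criterion. Apply Lemma~\ref{lem:jet}, with $d=N+M$, to the
coefficient vector of each form $\ell_k$ of Lemma~\ref{lem:distance}. Let $\bar m$
be the largest of the resulting integers $s$. For $f\in C^{\bar m}(\R,\R^N)$,
$y\in\R$ and $P\in\mathcal P^m$, consider the statement
\begin{equation}\label{eq:local}
\begin{cases}
    A(y)P(y)\leq f(y),\\
    \ell_k\bigl(x,f(x),P(x)\bigr)_+=o(\abs{x-y}^m)
    \ \text{ as }x\to y,\quad 1\leq k\leq\kappa.
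\end{cases}
\end{equation}
The derivatives of $P$ of order above $m$ vanish. So, by Lemma~\ref{lem:jet} with
$u=(f,P)$, statement~\eqref{eq:local} is a linear condition on
$(y,J_y^{\bar m}f,J^m_yP)$. For fixed $y$, the jet $J_y^mP$ runs over all of
$\R^{M(m+1)}$ as $P$ runs over $\mathcal P^m$. Eliminating this jet by
Lemma~\ref{lem:FM}(B), we obtain a linear condition $\mathcal S$, determined by
$A,M,N,m$, such that
\begin{equation}\label{eq:criterion}
    \mathcal S(y,J_y^{\bar m}f)
    \quad\Longleftrightarrow\quad
    \text{some }P\in\mathcal P^m\text{ satisfies~\eqref{eq:local}.}
\end{equation}

Finitely many conditions of the type $y\in S$ occur in $\mathcal S$. Choose a
finite partition $\mathcal C$ of $\R$ into points and open intervals such that each
of these sets $S$ is a union of cells. On a cell $C$ these conditions have constant
truth values, so $\mathcal S$ reduces to a Boolean formula $\mathcal S_C$ in the
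signs of finitely many linear forms in $J_y^{\bar m}f$. These forms are the
expressions $L_{C,\nu}f(y)$. Statement (B) of the theorem now says that
$\mathcal S(y,J^{\bar m}_yf)$ holds for all $y\in\R$.

Let $f\in C^{\bar m}(\R,\R^N)$ be semialgebraic. Since (C) trivially implies (A),
two implications remain.

\begin{proof}[Proof of necessity, {\rm(A)}$\Rightarrow${\rm(B)}]
Let $F$ be a $C^m$ solution, so that every $K_f(x)$ is nonempty. Fix $y$, and let
$P$ be the Taylor polynomial of $F$ of order $m$ at $y$. Then
$A(y)P(y)\leq f(y)$, and Lemma~\ref{lem:distance} gives
\[
    \max_k\ell_k\bigl(x,f(x),P(x)\bigr)_+=\dist\bigl(P(x),K_f(x)\bigr)
    \leq\|P(x)-F(x)\|_\infty=o(\abs{x-y}^m).
\]
Thus~\eqref{eq:local} holds, and (B) follows from~\eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of sufficiency, {\rm(B)}$\Rightarrow${\rm(C)}]
By~\eqref{eq:criterion}, for each $y\in\R$ some $P_y\in\mathcal P^m$
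satisfies~\eqref{eq:local}. The first line of~\eqref{eq:local} says that
$P_y(y)\in K_f(y)$. As $y$ is arbitrary, all fibers of $K_f$ are nonempty, and
Lemma~\ref{lem:distance} applies at every $x$. The second line therefore says that
$\dist(P_y(x),K_f(x))=o(\abs{x-y}^m)$. The fibers of $K_f$ are closed and convex,
and its graph is semialgebraic because $A$ and $f$ are.
Proposition~\ref{prop:selection} now provides a semialgebraic $C^m$ selection of
$K_f$, which is a solution of~\eqref{eq:system}.
\end{proof}

We end with two remarks on the scope of the argument.

\begin{remark}
The solution is given explicitly by~\eqref{eq:solution}. The finitely many
polynomials $P_y$ in that formula are found by back-substitution in the
elimination that produced $\mathcal S$. Semialgebraicity of $f$ is used only to
apply Proposition~\ref{prop:selection}. By~\cite{JLsmooth}, for $m\geq3$ it cannot
be replaced by the assumption that $f$ is $C^\infty$.
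\end{remark}

\begin{remark}
The lattice argument of~\cite{JLnash} yields a further fact, which is not part of
the main theorem there: on a regular interval, a pointwise feasible system with
Nash forcing has a Nash solution \cite[Proposition~2.6]{JLnash}. This fact shows
that no derivatives are needed on the open cells, and it is used in that paper to
study generators of the cone of admissible forcings. We do not reprove it, and
our formulas $\mathcal S_C$ may involve derivatives of $f$ on open cells, as the
theorem allows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT}
M.~Aschenbrenner and A.~Thamrongthanyalak.
Whitney's extension problem in o-minimal structures.
\emph{Rev. Mat. Iberoam.} 35 (2019).

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F.~Roy.
\emph{Algorithms in Real Algebraic Geometry}, second edition.
Springer, 2006.

\bibitem{BC}
E.~Bierstone and J.-B.~Campesato.
$\mathcal C^m$ solutions of semialgebraic equations on curves.
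arXiv:2610.07210, 2026.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F.~Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{FLequations}
C.~Fefferman and G.~K.~Luli.
Solutions to a system of equations for $C^m$ functions.
\emph{Rev. Mat. Iberoam.} 37 (2021). arXiv:1902.03691.

\bibitem{FLplane}
C.~Fefferman and G.~K.~Luli.
$C^m$ semialgebraic sections over the plane.
\emph{J. Math. Soc. Japan} 74 (2022). arXiv:2101.06334.

\bibitem{JLsmooth}
F.~Jiang and G.~K.~Luli.
Smooth solutions to systems of linear inequalities on $\R$.
arXiv:2606.22805, 2026.

\bibitem{JLnash}
F.~Jiang and G.~K.~Luli.
Semialgebraic $C^m$ solutions to a univariate system of linear inequalities with
Nash forcing.
arXiv:2610.22772, 2026.

\bibitem{LO}
G.~K.~Luli and K.~O'Neill.
On $C^m$ solutions to systems of linear inequalities.
arXiv:2303.14214, 2023.

\bibitem{ST}
S.~Sokantika and A.~Thamrongthanyalak.
Definable continuous selections of set-valued maps in o-minimal expansions of the
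real field.
\emph{Bull. Pol. Acad. Sci. Math.} 65 (2017), no.~2.

\end{thebibliography}

\end{document}
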